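\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\ff}{\mathcal F}
\newcommand{\mm}{\mathcal M}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\dd}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\lex}{\mathcal L}
\newcommand{\pp}{\mathcal P}
\newcommand{\qq}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Intersecting families with a prescribed minimal subfamily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\ff$ be an intersecting family of $k$-subsets of $[n]$ in which $1$ has the largest degree. Let $\mm$ be a subfamily avoiding $1$, no member of which can be dropped without enlarging the common intersection. Kupavskii found the largest possible size of $\ff$ when the members of $\mm$ share at least three elements. We remove this hypothesis for all $n>2k\ge 10$. His bound remains valid with exactly two exceptions, and we find the maximum in those cases as well. The statement does not extend to $k=4$.
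\end{abstract}
\maketitle

\section{Introduction}

We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$, and $\binom Xk$ stands for the family of $k$-subsets of $X$. A family is {\it intersecting} if it has no two disjoint members. Put
$$\ff(i):=\{F\setminus\{i\}: i\in F\in\ff\},\qquad \ff(\bar i):=\{F\in\ff: i\notin F\}.$$
We iterate this notation, so that $\ff(i\bar j)$ means $(\ff(i))(\bar j)$. The {\it degree} of $i$ is $|\ff(i)|$, and the {\it diversity} of $\ff$ is $\gamma(\ff):=\min_i|\ff(\bar i)|$.

Let $n>2k$. Erd\H os, Ko and Rado \cite{EKR} proved that an intersecting $\ff\subset\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members. For $2\le u\le k+1$ put
$$\hh_u:=\Big\{F\in\binom{[n]}k:\ [2,u+1]\subset F,\ \text{ or }\ 1\in F\text{ and }F\cap[2,u+1]\ne\emptyset\Big\}.$$
Hilton and Milner \cite{HM} showed that $\gamma(\ff)\ge1$ forces $|\ff|\le|\hh_k|$. We shall use one case of a more general theorem of Frankl \cite{Fra1}, in the version of Kupavskii and Zakharov.

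\begin{thm}[\cite{KZ}]\label{thmdiv}
Let $n>2k\ge6$. If $\ff\subset\binom{[n]}k$ is intersecting and $\gamma(\ff)\ge\binom{n-4}{k-3}$, then $|\ff|\le|\hh_3|=|\hh_2|$.
\end{thm}

The families that come next after $\hh_k$ were found by Han and Kohayakawa \cite{HK}, Kostochka and Mubayi \cite{KM}, and Huang and Peng \cite{HP}. Kupavskii \cite{Kup} bounded $|\ff|$ in terms of the shape of $\ff(\bar1)$. Call a family $\mm$ of at least two sets {\it minimal} if deleting any member enlarges the common intersection $\bigcap\mm$. For an intersecting $\mm\subset\binom{[2,n]}k$ put
$$\ff_\mm:=\mm\cup\Big\{F\in\binom{[n]}k:\ 1\in F,\ F\cap M\neq\emptyset\text{ for all }M\in\mm\Big\}.$$
If $\mm$ consists of two sets with $t$ common elements, this family is denoted by $\mathcal J_{k-t+1}$.

\begin{thm}[Kupavskii \cite{Kup}]\label{thmkup}
Let $n>2k\ge8$, $t\ge3$, and let $\ff\subset\binom{[n]}k$ be intersecting with $\gamma(\ff)=|\ff(\bar1)|$. If $\mm\subset\ff(\bar1)$ is minimal and $|\bigcap\mm|=t$, then $|\ff|\le|\ff_\mm|$, and for $k\ge5$ the extremal family is unique up to isomorphism. If $|\bigcap\ff(\bar1)|\le t$, then $|\ff|\le|\mathcal J_{k-t+1}|$.
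\end{thm}

For $t\ge3$ one has $|\ff_\mm|\ge|\hh_2|$, so Theorem~\ref{thmdiv} disposes of families of large diversity. This breaks down for $t\le2$, and for $t=0$ the family $\ff_\mm$ is smaller than $\hh_2$ by a factor of order $n$. The restriction $t\ge3$ is also present in the cross-intersecting version of Theorem~\ref{thmkup} due to Huang and Kupavskii \cite{HKu}. Families with $t=0$ arise in the study of covering number three. There the largest size is known by the work of Frankl \cite{F80}, Frankl and Wang \cite{FW,FW2} and Kupavskii \cite{Kup3}, and the second largest size of a maximal family was found by Zhang \cite{Zh}. These results concern only the most favourable choices of $\mm$. We determine the maximum for every $\mm$.

Let $\mm=\{M_1,\ldots,M_z\}\subset\binom{[2,n]}k$ be minimal and intersecting, with $|\bigcap\mm|=t$. For each $l$ choose an element that lies in all members except $M_l$. These $z$ elements together with $\bigcap\mm$ form a {\it kernel} $S$ of $\mm$. Its size $s=t+z$ satisfies $3\le s\le k+1$. The {\it petals} $P_l:=M_l\setminus S$ have size $k-s+1$. If $t=0$ and the petals are non-empty and pairwise disjoint, then $\mm$ is a {\it special simplex} in the sense of Frankl and F\"uredi \cite{FF}.

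Take the copy of $\hh_s$ with $S$ in place of $[2,s+1]$, add $\mm$, and delete the sets that are disjoint from some member of $\mm$. We denote the resulting intersecting family by $\ff^+_\mm$. Our main result is as follows.

\begin{thm}\label{main}
Let $n>2k\ge10$, and let $\ff\subset\binom{[n]}k$ be intersecting with $\gamma(\ff)=|\ff(\bar1)|$. Let $\mm\subset\ff(\bar1)$ be any minimal family, and put $t=|\bigcap\mm|$. Then
\begin{equation}\label{eqmain}|\ff|\le|\ff_\mm|,\end{equation}
except possibly in the following two cases.
\begin{itemize}
\item[(i)] $t=2$ and each member of $\ff$ has at least two elements in $\{1\}\cup\bigcap\mm$. Then $|\ff|\le|\hh_2|$.
\item[(ii)] $\mm$ is a special simplex. Then $|\ff|\le\max\{|\ff_\mm|,|\ff^+_\mm|\}$.
\end{itemize}
Suppose that neither case occurs, and that $k\ge6$ or $n\ge16$. Then equality in \eqref{eqmain} holds only if $\ff=\ff_\mm$, or if $t+|\mm|=k$, $|\bigcup\mm|=2k-1$ and $\ff=\ff_\mm^+$.
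\end{thm}

All these bounds are attained. Indeed, in $\ff_\mm$ and $\ff_\mm^+$ at most $\binom{n-4}{k-3}+k+1$ sets avoid $1$, while at least $\binom{n-4}{k-3}+\binom{n-5}{k-3}$ sets avoid any other given element. Both exceptions are necessary, as one sees by letting $n\to\infty$. For $t=2$ we have $|\hh_2|/|\ff_\mm|\to3/2$, and for a special simplex $|\ff_\mm^+|-|\ff_\mm|\sim\binom n{k-z}$.

The theorem is false for $k=4$. Let $\mm$ consist of $M_1=\{4,5,6,7\}$, $\{2,3,4,8\}$ and $\{2,3,5,9\}$. Let $\ff$ consist of $M_1$ and all members of $\hh_2$ that meet it (this family appears in \cite{Zh}). Then $|\ff|=12n+O(1)$, whereas $|\ff_\mm|=11n+O(1)$.

The second part of Theorem~\ref{thmkup} extends too. Let $\mathcal C_3$ be the family $\ff_\mm$ for
$$\mm=\big\{[2,k+1],\ \{2\}\cup[k+2,2k],\ \{3\}\cup[k+2,2k]\big\}.$$

\begin{cor}
Let $n$, $k$ and $\ff$ be as in Theorem~\ref{main}. If $|\bigcap\ff(\bar1)|$ equals $2$, $1$ or $0$, then $|\ff|$ is at most $\max\{|\mathcal J_{k-1}|,|\hh_2|\}$, $|\mathcal J_k|$ or $|\mathcal C_3|$, respectively.
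\end{cor}
\begin{proof}
Apply Theorem~\ref{main} to a minimal $\mm$ with $\bigcap\mm=\bigcap\ff(\bar1)$. We have $|\ff_\mm|\le|\mathcal J_{k-t+1}|$ for $t\ge1$ by \cite[Lemma 2.2]{Kup}, and $|\ff_\mm|\le|\mathcal C_3|$ for $t=0$ by \cite[Lemma 2.2]{Kup3}. If $\mm$ is a special simplex, replace $P_2$ by $P_1$ to get $\mm'$. Then $|\ff^+_\mm|=|\ff^+_{\mm'}|\le|\ff_{\mm'}|\le|\mathcal C_3|$.
\end{proof}

The last bound gives another proof, for $k\ge5$, of the theorem on covering number three from \cite{FW,FW2,Kup3}.

For small diversity we follow the bipartite switching argument of \cite{Kup,Kup3}, with an extra step for special simplices. The main work is in the case of large diversity. There we shift until a parameter crosses a threshold, in the spirit of \cite{Fra1,KZ}, and split the family into three cross-intersecting pairs, as is done for families with a three-element cover in \cite{Zh}. The new tool is a lexicographic compression along a greedily chosen member of $\ff(\bar1)$, which keeps that member in the family.

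\section{Proof of Theorem~\ref{main}}

\subsection{Preliminaries}
Throughout, $n>2k\ge10$ and $X:=[2,n]$. Put
$$h:=|\hh_2|=\binom{n-2}{k-2}+2\binom{n-3}{k-2},\qquad u_i:=\binom{n-3-i}{k-3},\qquad V:=u_1+\binom{n-6}{k-4},$$
$$L^-:=\binom{n-k-3}{k-2},\qquad L:=\binom{n-k-2}{k-2}-1,\qquad L^+:=\binom{n-k-1}{k-2}-(n-k-1),$$
$$W:=u_2+\dots+u_{k-1}+1=\binom{n-4}{k-2}-L,\qquad W':=u_2+\dots+u_{k-2}.$$
By Pascal's rule, $W'+(n-k-1)=\binom{n-4}{k-2}-L^+$ and
\begin{equation}\label{eqL}
L^-=L+1-u_k<L,\qquad L^-+L^+-2L=\binom{n-k-3}{k-4}-(n-k-3)\ge0.
\end{equation}

Two families are {\it cross-intersecting} if each member of one meets each member of the other. The {\it shift} $S_{ij}$ replaces $j$ by $i$ in every member that contains $j$ and avoids $i$, unless the resulting set is already present. It preserves sizes and the intersecting and cross-intersecting properties. For an ordered set $Z$, let $\lex(Z,r,a)$ consist of the first $r$ members of $\binom Za$ in lexicographic order. We use the Kruskal--Katona theorem in Hilton's form.

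\begin{thm}[\cite{Ka,Kr}]\label{KK}
If $|Z|\ge a+b$ and $\pp\subset\binom Za$, $\qq\subset\binom Zb$ are cross-intersecting, then so are $\lex(Z,|\pp|,a)$ and $\lex(Z,|\qq|,b)$.
\end{thm}

\begin{thm}[\cite{KZ}, see {\cite[Corollary 2.1]{Kup}}]\label{KZ}
Let $a>b\ge j\ge1$ and $m>a+b$. If $\pp\subset\binom{[m]}a$, $\qq\subset\binom{[m]}b$ are cross-intersecting and $|\qq|\ge\binom{m-j}{b-j}$, then
$$|\pp|+|\qq|\le\binom ma-\binom{m-j}a+\binom{m-j}{b-j}.$$
The inequality is strict if $j=b$, $a\ge3$ and $|\qq|\ge2$.
\end{thm}

For $1\le i\le k+1$, a {\it pair of level $i$} is a cross-intersecting pair $\pp\subset\binom Z{k-2}$, $\qq\subset\binom Z{k+1-i}$ with $|Z|=n-1-i$. Its {\it deficit} is $\binom{|Z|}{k-2}-|\pp|-|\qq|$. If $\qq=\emptyset$, the deficit is clearly non-negative.

\begin{lem}\label{level}
Let $(\pp,\qq)$ be a pair of level $i$ with deficit $\ell$.
\begin{itemize}
\item[(a)] If $\qq\ne\emptyset$, and $i\ge4$ or $|\qq|\le W$, then $\ell\ge L$. If $|\qq|\ge2$, and $i\ge4$ or $|\qq|\le W-2$, then $\ell>L$.
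\item[(b)] If $i\le4$ and $n-k-1\le|\qq|\le W'$, then $\ell\ge L^+$.
\item[(c)] Let $i=2$ and $|\pp|=u_1+r$ with $r\ge1$. If $r\le W$ or $\qq\ne\emptyset$, then $\ell\ge L$. If $n-k-1\le r\le W'$, then $\ell\ge L^+$.
\end{itemize}
\end{lem}
\begin{proof}
The case $i=k+1$ is trivial. For $4\le i\le k$ use Theorem~\ref{KZ}, with $j=b$ for (a) and $j=b-1$ for (b).

For $i\le3$ we may assume that both families are lexicographic segments. Let $y$ be the first element of $Z$. If all members of $\qq$ contain $y$, then $(\pp(\bar y),\qq(y))$ is a pair of level $i+1$ with deficit at most $\ell$. As $W<\binom{n-4}{k-2}$, this reduces (a) and (b) to $i=3$, and further to $i=4$ if $|\qq|\le u_2$. So let $i=3$ and $|\qq|>u_2$, whence $|\pp|\le u_2$. The three claims follow from the upper bounds on $|\qq|$ if $|\pp|$ is less than $1$, $2$ and $n-k-1$, respectively. Otherwise exchange $\pp$ and $\qq$.

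In (c), $\pp$ contains all sets through $y$, so all members of $\qq$ contain $y$. Apply (a) and (b) to the level $3$ pair $(\qq(y),\pp(\bar y))$, noting that $\qq\ne\emptyset$ forces $r\le W-1$.
\end{proof}

Part (a), applied to two equal full stars at level $3$, gives $u_1\le2u_2<W$. For larger $n$ we need more.

\begin{lem}\label{num}
Let $n\ge3k-1$. If $n\ge15$, then $2u_1\le W$. If $n\ge16$, then $2u_1\le W-2$. If $n\ge21$ and $k\ge6$, then $2u_1\le W'$.
\end{lem}
\begin{proof}
For $(n,k)=(15,5)$ we have $W=2u_1=110$. The ratios $(W-1)/u_1$ and $W'/u_1$ increase with $n$. The first equals $\frac{136}{66},\frac{589}{286},\frac{3906}{1820}$ at $(16,5),(17,6),(20,7)$, and the second equals $\frac{1379}{680},\frac{4901}{2380}$ at $(21,6),(21,7)$. All these exceed $2$. For $k\ge8$ and $n=3k-1$,
$$W'-2u_1=\frac2{k-2}\binom{3k-5}{k-3}-\binom{2k-2}{k-2}>0.$$
Indeed, this is $3876-3003$ for $k=8$, and raising $k$ by one multiplies the first term by more than $4$ and the second by less than $4$.
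\end{proof}

We also need Theorem~\ref{KK} for two different ground sets.

\begin{lem}\label{mono}
Let $Z$ be an initial segment of an ordered set $Z'$, with $|Z|\ge a+b$. If $\pp\subset\binom Za$ and $\qq\subset\binom{Z'}b$ are cross-intersecting, then so are $\lex:=\lex(Z,|\pp|,a)$ and $\lex(Z',|\qq|,b)$.
\end{lem}
\begin{proof}
Split $\qq$ according to the trace on $Z'\setminus Z$ and apply Theorem~\ref{KK} to each part. This shows that at least $|\qq|$ sets $B\in\binom{Z'}b$ meet all members of $\lex$. Let $c(B)$ consist of the first $a$ elements of $Z'\setminus B$. Then $c(B)\subset Z$, and $B$ meets all members of $\lex$ if and only if $c(B)\notin\lex$. The map $c$ weakly reverses the lexicographic order, so such sets $B$ form an initial segment.
\end{proof}

Finally, let $\aaa\subset\binom X{k-1}$ and $\bb\subset\binom Xk$ be cross-intersecting. A sequence $x_1,x_2,\ldots$ of distinct elements of $X$ gives for each $i$ a pair of level $i$, namely
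\begin{equation}\label{eqlev}
\aaa_i:=\aaa(\bar x_1\ldots\bar x_{i-1}x_i),\qquad\bb_i:=\bb(x_1\ldots x_{i-1}\bar x_i).
\end{equation}
For distinct $x,y\in X$, the {\it three deficits at $(x,y)$} are those of the pairs
$$\big(\aaa(x),\bb(\bar x)\big),\qquad\big(\aaa(\bar xy),\bb(x\bar y)\big),\qquad\big(\bb(xy),\aaa(\bar x\bar y)\big),$$
which have levels $1,2,2$. The three deficits add up to $h-|\aaa|-|\bb|$.

\subsection{Small diversity}
Fix $\mm$ and a kernel $S$, with $t,z,s,P_l$ as in the introduction. Put $Z:=X\setminus S$, so that $|Z|\ge2k-s$. Let $\T$ be the family of $(k-1)$-subsets of $Z$ that meet every petal. Each $M_l$ is disjoint from exactly $L+1$ of the $k$-sets that contain $1$ and meet $S$, and no such set is disjoint from two members of $\mm$. Thus, with $\Sigma:=\sum_{i=1}^s\binom{n-1-i}{k-2}-zL$,
\begin{equation}\label{eqsize}
|\ff_\mm|=\Sigma+|\T|,\qquad|\ff_\mm^+|=\Sigma+\binom{|Z|}{k-s}=|\hh_s|-zL.
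\end{equation}
Put $\Phi:=\max\{|\ff_\mm|,|\ff^+_\mm|\}$. For $t\ge1$, the inequality in part (a) below is essentially contained in \cite{Kup,HKu}.

\begin{lem}\label{rest}
Let $\aaa_0\subset\T$ and $\bb_0\subset\binom Z{k-s}$ be cross-intersecting.
\begin{itemize}
\item[(a)] If $\mm$ is not a special simplex, then $|\aaa_0|+|\bb_0|\le|\T|$, and in particular $\Phi=|\ff_\mm|$. Equality with $\bb_0\neq\emptyset$ requires $s=k$ and $|\bigcup\mm|=2k-1$.
\item[(b)] If $\mm$ is a special simplex, then $|\aaa_0|+|\bb_0|\le\max\big\{|\T|,\binom{|Z|}{k-s}\big\}$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For $s=k+1$ both families are empty. For $s=k$ we have $\bb_0\subset\{\emptyset\}$, and the petals are singletons whose union has size $r\le k-1$. Then $|\T|=\binom{n-1-k-r}{k-1-r}\ge1$, with equality only for $r=k-1$, and the claim follows.

Let $s<k$. For $\dd\subset\binom Z{k-s}$, let $N(\dd)$ consist of the members of $\T$ that are disjoint from some member of $\dd$. We must show that $|N(\dd)|>|\dd|$ for non-empty $\dd$. Take an inclusion-minimal counterexample and put $K:=\bigcap\dd$.

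No $D\in\dd$ contains a petal, so some inclusion-minimal $I\subset Z\setminus D$ meets all petals, and $|I|\le z$. We can arrange that $|I|\le s-1+|K|$. This is automatic unless $t=0$ and $K=\emptyset$. In that case some $w$ lies in two petals, and choosing $D\not\ni w$ allows $|I|\le z-1$.

Let $\dd'$ consist of the members of $\dd$ that avoid $I$, and let $\mathcal N'$ consist of the members of $N(\dd')$ that contain $I$. Put $a:=k-1-|I|$ and $b:=k-s-|K|$. Then $a\ge b$ and $|Z\setminus(I\cup K)|>a+b$. The bipartite disjointness graph between the $a$-subsets and the $b$-subsets of $Z\setminus(I\cup K)$ is biregular and connected. Hence $|\mathcal N'|\ge|\dd'|$, with equality only if $a=b$ and $\dd'$ consists of all $(k-s)$-sets that contain $K$ and avoid $I$. Since $\mathcal N'\cap N(\dd\setminus\dd')=\emptyset$, minimality gives $\dd=\dd'$. So equality does hold, $N(\dd)=\mathcal N'$, and $|I|=s-1+|K|$.

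Every $y\in I$ has a {\it private} petal, that is, one which meets $I$ in $y$ alone. We can choose $y$ so that its private petal $P$ is unique and avoids $K$. For $K=\emptyset$ this follows from $2|I|>z$. Otherwise $t=0$, $|K|=1$ and $|I|=z$, so any petal avoiding $K$ will do. Take $y'\in P\setminus\{y\}$ and extend $(I\setminus\{y\})\cup\{y'\}$ to a $(k-1)$-set $A\subset Z\setminus(K\cup\{y\})$. Then $A\in\T$. As $|Z|\ge2k-s$, some $(k-s)$-set contains $K$ and avoids $A\cup\{y\}$. Thus $A\in N(\dd)\setminus\mathcal N'$, a contradiction.

(b) Let $p=k-z+1$ be the size of the petals. The members of $\aaa_0$ and $\bb_0$ have sizes $p+z-2$ and $p-1$. Choose a pair with the largest sum and, subject to this, the smallest $|\bb_0|$. This pair is unique: if $(\aaa',\bb')$ also has the largest sum, then so do $(\aaa_0\cup\aaa',\bb_0\cap\bb')$ and $(\aaa_0\cap\aaa',\bb_0\cup\bb')$. Hence it is invariant under all permutations of $Z$ that permute the petals, and under all shifts $S_{ij}$ in $Z$ with $j$ outside the petals.

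Let $A\in\aaa_0$ and $B\in\bb_0$, and put $\alpha_l:=|A\cap P_l|$, $\beta_l:=|B\cap P_l|$. The two sets meet inside a petal, since otherwise we could shift $A$ off $B$. By symmetry,
\begin{equation}\label{eqperm}
\text{for every permutation $\pi$ of $[z]$ there is $l$ with }\alpha_l+\beta_{\pi(l)}>p.
\end{equation}
As $A$ meets all petals, $\alpha_l+\alpha_m\le p$ for $l\ne m$. Taking $\pi$ without fixed points, we see that $B\not\subset A$. Now fix a symmetric chain decomposition of the power set of each petal.

Suppose that every $B\in\bb_0$ has $\beta_l>p/2$ for some $l$. Move $B\cap P_m$ one step up its chain for each $m\neq l$. This injects $\bb_0$ into $\T\setminus\aaa_0$, and we are done.

Otherwise fix $B\in\bb_0$ with all $\beta_l\le p/2$, and put $\beta:=\min_l\beta_l$. For $A\in\aaa_0$ choose $l$ with the largest $\alpha_l$. The other $\alpha_m$ are at most $p/2$, so \eqref{eqperm} gives $\alpha_l+\beta>p$. Since $\alpha_l<p$, we have $\beta\ge2$. Since $p>z\beta$, we get $2\alpha_l-p\ge(z-2)\beta+3\ge z$. So we can move $A\cap P_l$ down its chain by $z-1$ steps, and the new set still has more elements in $P_l$ than in any other petal. This injects $\aaa_0$ into $\binom Z{p-1}\setminus\bb_0$.
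\end{proof}

\begin{prop}\label{small}
Let $\ff\subset\binom{[n]}k$ be an intersecting family containing $\mm$. If $|\ff(\bar1\bar j)|\le W$ for all $j\in X$, then $|\ff|\le\Phi$. If $|\ff(\bar1\bar j)|\le W-2$ for all $j\in X$ and $\mm$ is not a special simplex, then equality holds only for the families listed in Theorem~\ref{main}.
\end{prop}
\begin{proof}
List $S$ as $x_1,\ldots,x_s$, starting with $\bigcap\mm$, and form the pairs \eqref{eqlev} for $\aaa=\ff(1)$ and $\bb=\ff(\bar1)$. For $i>t$ exactly one member of $\mm$ contributes to $\bb_i$. By Lemma~\ref{level}(a), $\sum_{i=1}^s(|\aaa_i|+|\bb_i|)\le\Sigma$. Under the stronger hypothesis, equality requires that no set outside $\mm$ contributes to any $\bb_i$. It remains to apply Lemma~\ref{rest} to $\aaa_0=\aaa(\bar x_1\ldots\bar x_s)$ and $\bb_0=\bb(x_1\ldots x_s)$, and to use \eqref{eqsize}.
\end{proof}

\subsection{The size of the extremal families}

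\begin{lem}\label{size}
Put $\mu:=h-\Phi$.
\begin{itemize}
\item[(a)] If $k\ge6$ and $n\le3k-2$, then $\mu<0$.
\item[(b)] If $k=5$ and $n=11,12,13,14$, then $\mu\le5,17,40,81$, respectively. If moreover $t\ge1$, then $\mu<L^+$.
\item[(c)] We always have $\mu\le(3-t)L$. If $\mm$ has more than one kernel, then $\mu\le L+2L^-$. If $n\le20$, then $\mu\le2L+L^-$. These three inequalities are strict unless $\mm$ is a special simplex.
\end{itemize}
\end{lem}
\begin{proof}
Put $d:=\binom{n-1}{k-1}-\Phi$ and $d_i:=\binom{n-1}{k-1}-|\hh_i|$. Then $\mu=d-d_3$, and
$$d_3=\frac{n-2k}{n-k-1}\binom{n-3}{k-1},\qquad d_k=\binom{n-k-1}{k-1}-1,\qquad d_{k+1}=d_k-L.$$
We use three estimates:
\begin{align}
d&\le zd_k,\label{D1}\\
d&\le d_k+(k-t)L&&\text{if }s\ge k,\label{D2}\\
d&\le\tbinom{n-k}{k-1}+(k-1)L-2^{k-1}&&\text{if }s=z=k-1,\ n\ge3k-2.\label{D3}
\end{align}
The first is the union bound, and the second follows from \eqref{eqsize}. The third follows from \eqref{eqsize} and $|\T|\ge2^{k-1}$, which we now check. Here the petals are $k-1$ pairs and $|Z|\ge2(k-1)$. If $y$ lies in two petals, then some $w\in Z$ lies in none. Replacing $y$ by $w$ in one petal does not increase $|\T|$, since exchanging $w$ for $y$ injects the sets gained into the sets lost. Repeating this, we reach disjoint petals, for which $|\T|=2^{k-1}$.

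(a) Let $R(n):=d_3/(d_k+1)$. For $c=n-2k\in[1,k-3]$,
$$\frac{R(n+1)}{R(n)}=\frac{(c+1)^2(2k+c-2)}{c(k+c)^2}\le\frac{(c+3)(2k+c-2)}{(k+c)^2}\le1.$$
So $R(n)\ge R(3k-2)=\frac{k-2}{2k-3}\binom{3k-5}{k-1}\big/\binom{2k-3}{k-1}$. This number exceeds $4$ for $k=6$ and $7$ for $k=7$. Raising $k$ by one multiplies the two binomial coefficients by at least $6$ and at most $4$, respectively. Thus $d_3>kd_k$ for $k\ge7$. On the other hand $d\le kd_k$, by \eqref{D1} if $z\le k$, and by \eqref{D2} and $kL\le(k-1)d_k$ if $z=k+1$.

For $k=6$ the same argument covers $z\le4$. For $n=13,\ldots,16$ we have $d_3=42,132,297,572$. If $s\ge6$, then \eqref{D2} gives $d\le29,104,259,539$. If $s=z=5$, then \eqref{D1} and \eqref{D3} give $d\le25,100,275,565$.

(b) Here $d_3=14,42,90,165$ and $L^+=5,14,28,48$. If $z\le3$, then $d\le12,42,102,207$. If $s=z=4$, then $d\le16,56,130,246$. If $s\ge5$, then $d\le19,59,129,239$ for $t=0$, and $d\le16,50,110,205$ for $t\ge1$.

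(c) For $i\ge4$, the difference $|\hh_i|-|\hh_{i-1}|$ is the deficit of the level $i$ pair with $\pp$ empty and $\qq$ complete. By Lemma~\ref{level} it is at least $L$, it is at least $L^+$ for $i=4$, and it exceeds $L$ for $i=5$. By \eqref{eqL},
\begin{equation}\label{eqH}
|\hh_i|\ge h+(i-2)L-L^-\quad\text{for }i\ge4,\text{ strictly for }i\ge5.
\end{equation}
Now \eqref{eqsize} gives $\mu\le(3-t)L$, and even $\mu\le(2-t)L+L^-$ if $s\ge4$. If $\mm$ is not a special simplex, both are strict, by Lemma~\ref{rest}(a) for $s\le4$ and by \eqref{eqH} for $s\ge5$.

If there is another kernel, then some $w\notin S$ lies in all members of $\mm$ but one. Repeating the construction of $\ff^+_\mm$ with $S\cup\{w\}$ gives a family of size $|\hh_{s+1}|-zL-L^-$. By Lemma~\ref{rest}(a), with $\bb_0$ the sets through $w$, this is at most $|\ff_\mm|$, strictly for $s=3$. Hence $\mu<L+2L^-$ by \eqref{eqH}.

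This also proves the third inequality unless $\mm$ is a special simplex with $z=3$. In that case we may assume, by (a) and (b), that $3k-1\le n\le20$. Classifying the members of $\T$ by their first element in each petal gives $|\T|=\sum_{i,j,l=1}^{k-2}\binom{n-4-i-j-l}{k-4}$. By convexity, this is at least $27(n-10)$, $64\binom{n-12}2$, $125\binom{n-13}3$ for $k=5,6,7$, respectively. Each of these is at least $2u_1$ in the given range. So $\mu\le3L+u_1-|\T|\le3L-u_1<2L+L^-$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Assume that we are not in case (i), and that $|\ff|\ge\Phi$. If $\mm$ is a special simplex, or if $k=5$ and $n\le15$, assume $|\ff|>\Phi$, since nothing is claimed about equality there.

If $k\ge6$ and $n\le3k-2$, then $|\ff|>h$ by Lemma~\ref{size}(a). So $\gamma(\ff)<u_1<W$ by Theorem~\ref{thmdiv}, and Proposition~\ref{small} finishes the proof. From now on, $n\ge3k-1$ or $k=5$. Put $\Gamma:=\min\{2u_1,W\}$. By Lemma~\ref{num}, $\Gamma=2u_1$ except in the following four {\it small cases}, where $k=5$ and $\Gamma=W$.
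$$\begin{array}{c|ccccccc}
n&h&u_1&V&W'&W&L&L^+\\\hline
11&196&21&26&25&32&3&5\\
12&288&28&34&36&47&9&14\\
13&405&36&43&49&65&19&28\\
14&550&45&53&64&86&34&48
\end{array}$$
In all cases $\Gamma\ge u_2+u_3$ and $2V\le u_1+W$. (Outside the table, use $2\binom{n-6}{k-4}\le u_1$.)

By Proposition~\ref{small} and Lemma~\ref{num}, we may suppose that $|\ff(\bar1\bar j)|>\Gamma$ for some $j\in X$. We shall derive a contradiction. Put $\lambda:=h-|\ff|$. Then $\lambda\ge0$ by Theorem~\ref{thmdiv}. By our assumptions, $\lambda$ satisfies all the bounds on $\mu$ in Lemma~\ref{size}(b),(c) {\it strictly}. In particular,
\begin{equation}\label{eqlam}t\le2\quad\text{and}\quad\lambda<(3-t)L.\end{equation}

\medskip\noindent{\bf Step 1: shifting.} Call a family $\kk$ {\it scattered} if $|\kk(\bar1\bar x)|>\Gamma$ for all $x\in X$. Starting from $\ff$, and as long as the current family is scattered, apply a shift $S_{ij}$ with $i<j$ that changes it, taking $i=1$ whenever possible.

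The element $1$ keeps the largest degree. This is clear if $i=1$. If $i>1$, the old family is invariant under $S_{1i}$ and $S_{1j}$. Then the new family is invariant under $S_{1i}$, and $i$ is the only element whose degree grows.

The process ends at a family that is not scattered. Indeed, if $\kk$ is invariant under all these shifts, then any two members of $\kk(\bar1\bar2)$ share at least three elements. As $n-2\ge3(k-2)$, the Ahlswede--Khachatrian theorem \cite{AK} bounds the size of such a family of $k$-subsets of $[3,n]$ by
$$\max\Big\{\binom{n-5}{k-3},\ 5\binom{n-7}{k-4}+\binom{n-7}{k-5}\Big\}\le\Gamma.$$

Let $\G$ be the final family, so that $\G=\ff$ if $\ff$ is not scattered. Put $\aaa:=\G(1)$ and $\bb:=\G(\bar1)$. The shift $S_{ij}$ does not decrease $|\kk(\bar1\bar j)|$, so in any case
\begin{equation}\label{eqj}|\bb(\bar j)|>\Gamma\quad\text{for some }j\in X.\end{equation}

Choose $x_1,\ldots,x_k$ greedily, with $x_i$ an element of largest degree in $\bb(x_1\ldots x_{i-1})$. Then $M:=\{x_1,\ldots,x_k\}\in\bb$. Form the pairs \eqref{eqlev} and put
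$$a_i:=|\aaa_i|,\qquad b_i:=|\bb_i|,\qquad q:=|\bb(x_1x_2)|.$$
We have $|\aaa|=\sum_i a_i$, $|\bb|=b_1+b_2+q$ and $b_1\le\Gamma$. Since $1$ has the largest degree,
\begin{equation}\label{eqdeg}|\bb(x_1)|\le|\aaa(\bar x_1)|.\end{equation}
Let $\ell_1,\ell_2,\ell_3$ be the three deficits at $(x_1,x_2)$. Their sum is $\lambda$. Note that if $b_2=0$, then $x_1$ and $x_2$ lie in exactly the same members of $\bb$, and may be exchanged.

We claim that
\begin{equation}\label{eqstar}
\text{if $\G\neq\ff$, then $\ell_1\ge L$; if also $b_1\le1$ and $b_2=0$, we may assume $\ell_2\ge L$.}
\end{equation}
Write $\G=S_{ij}(\kk)$ with $\kk$ scattered, and suppose that $|\bb(\bar x)|\le1$. Then $x\ne j$ and $i\in\{1,x\}$. Let $f_T$ count the members of $\kk$ with trace $T$ on $\{1,x,j\}$. We have $f_\emptyset\le1$, so $f_x,f_j\ge\Gamma\ge u_2+u_3$. Theorem~\ref{KK} then gives $f_{1j},f_{1x}\le V$. Similarly $f_{xj}\le V$ if $f_1\ge\Gamma$. If $f_1<\Gamma$, the degree condition $f_j+f_{xj}\le f_1+f_{1x}$ gives the same bound. Hence
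$$|\aaa(x)|\le u_0+2V\le u_0+u_1+W=\binom{n-2}{k-2}-L.$$
This proves $\ell_1\ge L$ for $b_1=0$. For $b_1\ge1$ use Lemma~\ref{level}(a).

If $b_1\le1$ and $b_2=0$, the above applies to both $x_1$ and $x_2$, so $i=1$. Let $g_T$ count the members of $\kk$ with trace $T$ on $\{1,j,x_1,x_2\}$. The numbers $g_{1x_1},g_{jx_1},g_{1x_2},g_{jx_2}$ are at most $V\le W$. By Lemma~\ref{level}(a) at level $3$, we have $g_{1x_1}+g_{jx_2}\le W$ and $g_{1x_2}+g_{jx_1}\le W$. After exchanging $x_1$ and $x_2$ if necessary, $g_{1x_2}+g_{jx_2}\le W$. Then $a_2\le u_1+W=\binom{n-3}{k-2}-L$, which proves \eqref{eqstar}.

Thus $\ell_1\ge L$ unless $\G=\ff$ and $b_1=0$, and in that case $\ell_1\ge0$ and $t\ge1$. By \eqref{eqlam},
\begin{equation}\label{eq23}\ell_2+\ell_3<2L.\end{equation}

\medskip\noindent{\bf Step 2: we have $b_2>W$ or $q\le u_1$.} First observe that
\begin{equation}\label{eql2}
\ell_2\ge L\quad\text{if }1\le b_2\le W,\quad\text{or if }b_2=0\text{ and }b_1\ge n-k-2.
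\end{equation}
The first case is Lemma~\ref{level}(a). In the second, $\bb(\bar x_1)$ consists of $k$-subsets of $X\setminus\{x_1,x_2\}$ and is cross-intersecting with $\aaa_2$. The first $n-k-2$ such sets in lexicographic order are all those containing a fixed $(k-1)$-set, so $\ell_2\ge L+1$ by Theorem~\ref{KK}.

Suppose now that $b_2\le W$ and $q>u_1$. If $\aaa(\bar x_1\bar x_2)\ne\emptyset$, then $\ell_3\ge L$ by Lemma~\ref{level}(c). Otherwise $q\le a_2$ by \eqref{eqdeg}, so $\ell_3\ge\ell_2$. In both cases $\ell_3\ge\min\{L,\ell_2\}$, and \eqref{eq23} forces $\ell_2<L$. By \eqref{eql2}, $b_2=0$ and $b_1\le n-k-3$.

Let $b_1\ge2$. Counting the $(k-2)$-sets that avoid one of two given members of $\bb(\bar x_1)$, we get $\ell_1\ge L+1+u_k-b_1$ and $\ell_2\ge L+1-u_k+u_{k+1}$. Therefore
$$\lambda\ge3L+2+2u_{k+1}-u_k-(n-k-3).$$
For $n\ge3k-1$ we have $u_k\ge\binom{n-k-3}2$, so $2u_{k+1}-u_k=\frac{n-3k+3}{n-k-3}u_k\ge n-k-4$ and $\lambda>3L$. For $k=5$ and $n=11,12,13$ we get $\lambda\ge7,25,56$. Both conclusions contradict our bounds on $\lambda$.

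So $b_1\le1$, and $\G=\ff$ by \eqref{eqstar}. If $\bb(\bar x_1)=\{B\}$, then $\ell_2\ge L^-$, and so $\lambda\ge L+2L^-$. But either $B\in\mm$ and $\mm$ has more than one kernel, or $B\notin\mm$ and $t=2$. Both contradict Lemma~\ref{size}(c). If $b_1=0$, then $\bigcap\mm=\{x_1,x_2\}$ and $\ell_3\le\lambda<L$. Hence $\aaa(\bar x_1\bar x_2)=\emptyset$, which is the excluded case (i).

\medskip\noindent{\bf Step 3: compression.} Here we assume $n\ge3k-1$. Order $X$ as
$$y_1<y_2<\dots<y_{n-k-1}<x_k<\dots<x_1,$$
and put
$$X_i:=X\setminus\{x_1,\ldots,x_i\},\qquad\aaa_i^*:=\lex(X_i,a_i,k-2),\qquad\bb_i^*:=\lex(X_i,b_i,k+1-i).$$
The key point is that
\begin{equation}\label{eqcomp}\aaa_j^*\text{ and }\bb_i^*\text{ are cross-intersecting for all }i\le j\le k.\end{equation}
Indeed, $\aaa_j$ is cross-intersecting with $\bb(x_1\ldots x_{i-1}\bar x_j)$, which has at least $b_i$ members by the choice of $x_i$. The ground set of the latter family contains $X_j$ and has the same size as $X_i$. As $|X_j|\ge2k-2$, Lemma~\ref{mono} applies.

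Define
\begin{align*}
\aaa^*&:=\big\{A\cup\{x_i\}:\ i\in[k],\ A\in\aaa_i^*\big\},\\
\bb^*&:=\{M\}\cup\big\{B\cup\{x_1,\ldots,x_{i-1}\}:\ i\in[k],\ B\in\bb_i^*\big\}.
\end{align*}
By \eqref{eqcomp} these families are cross-intersecting, and they have the same sizes as $\aaa$ and $\bb$.

\smallskip{\it Case 1: $b_2>W$.} The family $\bb_2^*$ has at least $W$ members through $y_1$. A $(k-2)$-set avoiding $y_1$ meets only $W-1$ of the $(k-1)$-subsets of $X_2$ through $y_1$. So for $j\ge2$ all members of $\aaa_j^*$ contain $y_1$, and $a_j\le u_{j-1}$. Thus $|\aaa(\bar x_1)|\le u_1+W$. By \eqref{eqdeg}, $\ell_2+\ell_3\ge2L$, contrary to \eqref{eq23}.

In the remaining cases $q\le u_1$, by Step 2.

\smallskip{\it Case 2: $u_2<b_2\le W$.} Consider the three deficits of $(\aaa^*,\bb^*)$ at $(x_1,y_1)$. The first equals $\ell_1$. All members of $\bb_2^*$ contain $y_1$, while $M$ does not. So $1\le|\bb^*(x_1\bar y_1)|\le q\le W$, and the second deficit is at least $L$.

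If $\aaa^*(\bar x_1\bar y_1)=\emptyset$, the third deficit is at least $L$ because $|\bb^*(x_1y_1)|\le W+u_1$. Otherwise, note that $\bb_2^*$ contains all sets through $y_1,y_2$ and some set through $y_1$ that avoids $y_2$. By \eqref{eqcomp}, all members of $\aaa^*(\bar x_1\bar y_1)$ contain $y_2$. So we may add all sets through $y_2$ to $\bb^*(x_1y_1)$, after which it has more than $u_1$ members. By Lemma~\ref{level}(c) the third deficit is again at least $L$. This contradicts \eqref{eq23}.

\smallskip{\it Case 3: $b_2\le u_2$ and $b_1+b_2>u_1$.} Now use the deficits of $(\aaa^*,\bb^*)$ at $(y_1,y_2)$. All members of $\bb_1^*$ and $\bb_2^*$ contain $y_1$ and $y_2$. So $r:=|\bb^*(y_1y_2)|$ satisfies $u_1<r\le b_1+u_1\le W+u_1$, and the third deficit is at least $L$. At most $q\le W$ members of $\bb^*$ fail to contain $\{y_1,y_2\}$, and $M$ avoids both elements. Hence the first deficit is at least $L$. The second is at least $L$ if $\bb^*(y_1\bar y_2)\neq\emptyset$, and at least $L^-$ otherwise. By \eqref{eqlam} and Lemma~\ref{size}(c), we must have $\bb^*(y_1\bar y_2)=\emptyset$ and $n\ge21$.

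Since each $\bb_i^*$ is a lexicographic segment, every member of $\bb^*$ other than $M$ now contains $y_1$ and $y_2$. Thus $q\le\binom{n-5}{k-4}+1$ and $r=|\bb|-1\ge2u_1\ge u_1+n-k-1$. We check that $r\le u_1+W'$. For $k\ge6$ this follows from $r\le3u_1$ and Lemma~\ref{num}. For $k=5$, take a $4$-set in $\aaa(\bar x_1)$, which exists by \eqref{eqdeg}. It meets all members of $\bb(x_1)$, so $|\bb(x_1)|\le4q\le4(n-4)$. Then $r\le2u_1+4n-17\le u_1+W'$, as $n\ge21$.

By Lemma~\ref{level}(c) the third deficit is at least $L^+$. So $\lambda\ge L+L^-+L^+\ge3L$ by \eqref{eqL}, a contradiction.

\smallskip
If $\Gamma=2u_1$, then $q\le u_1$ and \eqref{eqj} imply $b_1+b_2>u_1$, so the three cases are exhaustive. Only the small cases remain.

\medskip\noindent{\bf Step 4: the small cases.} By Lemma~\ref{size}(b), $\lambda<L+L^+$, and $\lambda<L^+$ if $t\ge1$. The argument that gave \eqref{eq23} now gives
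\begin{equation}\label{eq23s}\ell_2+\ell_3<L^+.\end{equation}

Let $n=14$. By Steps 2 and 3, both $q$ and $b_1+b_2$ are at most $45$. Their sum is at least $87$, so both are at least $42$. Theorem~\ref{KK} gives $|\aaa(\bar x_1\bar x_2)|\le\binom{10}3$, so $\ell_3\ge0$. If $b_2\ge8$, then $\ell_2\ge L^+$ by Lemma~\ref{level}(b), contrary to \eqref{eq23s}. Otherwise $35\le b_1\le45$. Then $\ell_1\ge L^+$ by Lemma~\ref{level}(b) and $\ell_2\ge L$ by \eqref{eql2}, contrary to $\lambda<L+L^+$.

Let $n=11,12,13$; triples of numbers below refer to these values. By the greedy choice and Theorem~\ref{KK}, a lower bound on $b_2$ bounds all degrees in $\aaa(\bar x_1)$, and a lower bound on $b_1$ bounds all degrees in $\aaa$.

If $b_2>W$, the degrees in $\aaa(\bar x_1)$ are at most $u_1$. Then $|\aaa(\bar x_1)|\le\frac{n-2}4u_1\le u_1+W$, and we conclude as in Case 1. So $b_2\le W$ and $q\le u_1$.

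If $b_2>W'$, these degrees are at most $u_1+3$. Then $|\aaa(\bar x_1)|\le54,77,107$ and $|\bb(x_1)|\le53,75,101$. So $\ell_2+\ell_3\ge5,16,32$, contrary to \eqref{eq23s}. Hence $|\bb(x_1)|\le u_1+W'$.

If $|\bb(x_1)|\ge V=u_1+n-6$, replace $\aaa(\bar x_1)$ and $\bb(x_1)$ by lexicographic segments $\pp$ and $\qq$. All members of $\qq$ contain the first element $y$. Lemma~\ref{level}(c), applied to $(\qq(y),\pp(\bar y))$, gives $\ell_2+\ell_3\ge L^+$, which is again impossible. Therefore $|\bb|\le b_1+V-1$, and there are three possibilities.
\begin{itemize}
\item $b_1<u_1$. Take $j$ as in \eqref{eqj}, and apply Theorem~\ref{KK} to $\bb(\bar j)$ together with each of $\aaa(j)$ and $\aaa(\bar j)$. This gives $|\aaa|\le\binom{n-2}3+\binom{n-3}3+2$, so $|\G|\le187,266,364$.
\item $u_1\le b_1\le W'$. The degrees in $\aaa$ are at most $u_0+u_1+n-5$. So $|\aaa|\le137,195,267$ and $|\G|\le187,264,358$.
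\item $W'<b_1\le W$. The degrees in $\aaa$ are at most $u_0+u_1+3$. So $|\aaa|\le130,184,252$ and $|\G|\le187,264,359$.
\end{itemize}
In each case $\lambda\ge9,22,41$, which contradicts Lemma~\ref{size}(b). Theorem~\ref{main} is proved.\qed

\end{document}
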